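\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\fqk}{\mathbb{F}_{q^k}}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\sS}{\mathscr S}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rank}{\mathrm{rank}}

\begin{document}
\title[The Tang--Zhou symmetric rank-distance codes]{A short proof that the Tang--Zhou symmetric rank-distance codes are maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sS_n(q)$ be the space of symmetric bilinear forms on an $n$-dimensional $\fq$-vector space. An additive subgroup of $\sS_n(q)$ whose nonzero elements have rank at least $n-2$ has at most $q^{2n}$ elements. For odd $q$, Tang and Zhou proposed a family of codes of this size. They established the rank condition for $n=6,8$ and $10$ by expanding minors of Dickson matrices, partly by computer. We give a one-page proof, valid for every even $n\geq 6$, which rests on a single factorization of linearized polynomials. Iterating the factorization gives maximum linear codes of the same type for every even minimum distance.
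\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Fix a prime power $q$, and write $\sS_n(q)$ for the space of symmetric bilinear forms on an $n$-dimensional vector space over $\fq$. The \emph{rank-distance} between two forms $A$ and $B$ is $\rank(A-B)$. A \emph{$d$-code} is a subset of $\sS_n(q)$ whose distinct elements are at distance at least $d$, and it is \emph{additive} if it is a subgroup. Schmidt determined how large such a code can be.

\begin{theorem}[\cite{Schmidt2010,Schmidt2015,Schmidt2020}]\label{th:bound}
Every additive $d$-code $\cC\subseteq\sS_n(q)$ satisfies
\begin{equation}\label{eq:bound}
|\cC|\leq
\begin{cases}
q^{n(n-d+2)/2}, & \text{if $n-d$ is even},\\
q^{(n+1)(n-d+1)/2}, & \text{if $n-d$ is odd}.
\end{cases}
\end{equation}
\end{theorem}

An additive $d$-code attaining \eqref{eq:bound} is called \emph{maximum}. For even $d$, non-additive codes may be larger; see \cite{MZ}.

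We take $\fqn$ as the underlying vector space and write $\Tr$ for its trace onto $\fq$. For $n-d$ even and $\gcd(s,n)=1$, Schmidt \cite{Schmidt2010,Schmidt2015} constructed the maximum $d$-codes
\[
\cS_{n,d,s}=\Bigl\{\Tr\Bigl(b_0xy+\sum_{i=1}^{(n-d)/2}b_i\bigl(x^{q^{si}}y+y^{q^{si}}x\bigr)\Bigr): b_i\in\fqn\Bigr\},
\]
and he reached the remaining parameters by puncturing. Further examples come from commutative semifields when $d=n$, and from \cite{LLTZ,Zhou} when $d=2$.

For $d=n-2$, Tang and Zhou \cite{TZ} introduced the family in the next theorem. Their main result \cite[Theorem 1.2]{TZ} is the case $k\in\{3,4,5\}$.

\begin{theorem}\label{th:main}
Let $q$ be odd, $k\geq3$, $n=2k$, and $0<s<n$ with $\gcd(s,n)=1$. Let $\eta$ be a non-square of $\fqn$, and let $\cT_{n,s,\eta}$ consist of the forms
\[
\Tr\Bigl(b_0x^{q^{k}}y+b_1\bigl(x^{q^{s(k-1)}}y+y^{q^{s(k-1)}}x\bigr)+\eta b_2\bigl(x^{q^{s(k-2)}}y+y^{q^{s(k-2)}}x\bigr)\Bigr)
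\]
with $b_0,b_2\in\fqk$ and $b_1\in\fqn$. Then $\cT_{n,s,\eta}$ is a maximum $\fq$-linear $(n-2)$-code in $\sS_n(q)$.
\end{theorem}

The proof in \cite{TZ} reduces to $s=1$ and then treats the three values of $k$ separately. In each case it expands minors of order $n-2$ of a Dickson matrix, using computer algebra for $k=4$ and $5$. Tang and Zhou expected the statement to hold for all $k\geq3$ and asked for a proof that avoids these matrices. The theorem is quoted for the same three values in \cite{BLT}, and we know of no other proof.

Our proof treats all $k$ and $s$ at once and uses no determinants. If a codeword is degenerate, we use one vector of its radical to split off a factor with a one-dimensional kernel on each side of the associated linearized polynomial. The factor left in the middle is invertible, so the radical has dimension at most two.

Lowering the order of a self-adjoint operator by means of a known solution is an old idea, going back to Jacobi's treatment of the second variation. For linearized polynomials, a similar reduction occurs in the work of van der Geer and van der Vlugt \cite{GV} and of Bouw et al.\ \cite{BHMSSV} on the curves $y^p-y=xR(x)$. Ito, Takeuchi and Tsushima \cite{ITT} study such curves through compositions of a linearized polynomial with its adjoint. What we add is that, for the polynomials considered here, the reduction preserves the quadratic character of the outermost coefficient and ends with a coefficient in $\fqk$. No result of these papers or of \cite{TZ} is used in the proof.

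Section \ref{sec:pre} fixes the notation, and Section \ref{sec:proof} proves Theorem \ref{th:main}. Section \ref{sec:general}, which is not needed for that proof, extends the construction to every even $d$ and compares it with Schmidt's codes. We close with two questions in Section \ref{sec:conclu}.

\section{Preliminaries}\label{sec:pre}
From now on $q,k,n,s$ and $\eta$ are as in Theorem \ref{th:main}. Let $\sigma$ be the automorphism $x\mapsto x^{q^s}$ of $\fqn$. It has order $n$ and fixed field $\fq$. Since $s$ is odd, $\bar x:=x^{\sigma^k}$ equals $x^{q^k}$.

The word \emph{square} always means a square in $\fqn$. Every element of $\fqk$ is a square, because $\fqn$ is the only quadratic extension of $\fqk$. For $u\in\fqn$ and $j\geq0$, the element $uu^{\sigma^j}=u^{1+q^{sj}}$ is also a square, because $q$ is odd.

We identify $e\in\fqn$ with the map $x\mapsto ex$ and write composition of maps as a product, so that $\sigma e=e^\sigma\sigma$. Each $\fq$-linear map $g$ of $\fqn$ has a unique expression $\sum_{j=0}^{n-1}e_j\sigma^j$ with $e_j\in\fqn$. As the trace form is nondegenerate, the bilinear form $\Tr(yg(x))$ has rank $n-\dim\ker g$, where dimensions are taken over $\fq$.

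For an $\fq$-linear map $h$ of $\fqn$, put
\[
\Delta(h)=(\sigma-1)\,h\,(1-\sigma^{-1}).
\]
Both outer factors have kernel $\fq$, and therefore
\begin{equation}\label{eq:kernel}
\dim\ker\Delta(h)\leq\dim\ker h+2.
\end{equation}
The operation $\Delta$ is additive, and multiplying out gives
\begin{equation}\label{eq:monomial}
\Delta(e\sigma^j)=e\,\sigma^{j-1}-(e+e^\sigma)\,\sigma^j+e^\sigma\sigma^{j+1}.
\end{equation}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
For $a\in\fqk$ and $b,c\in\fqn$, define
\[
g_{a,b,c}=c\,\sigma^{k-2}+b\,\sigma^{k-1}+a\,\sigma^k+b^{\sigma^{k+1}}\sigma^{k+1}+c^{\sigma^{k+2}}\sigma^{k+2}.
\]
Since $\Tr$ is invariant under $\sigma$, the codeword with parameters $b_0,b_1,b_2$ is $\Tr(yg(x))$ with $g=g_{b_0,b_1,\eta b_2}$. The five powers of $\sigma$ above are distinct, so $\cT_{n,s,\eta}$ is an $\fq$-space with $q^{2n}$ elements. This is the value of \eqref{eq:bound} for $d=n-2$. Moreover, $\eta b_2$ is either zero or a non-square. It thus remains to prove the following:
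\begin{equation}\label{eq:goal}
\text{if $g_{a,b,c}\neq0$ and $c$ is zero or a non-square, then $\dim\ker g_{a,b,c}\leq2$.}
\end{equation}

We first normalize a root. For $u\in\fqn^*$ we have
\begin{equation}\label{eq:scale}
u\,g_{a,b,c}\,u=g_{a',b',c'},\qquad a'=au\bar u,\quad b'=buu^{\sigma^{k-1}},\quad c'=cuu^{\sigma^{k-2}}.
\end{equation}
This replacement keeps the dimension of the kernel, keeps $a$ in $\fqk$, and multiplies $b$ and $c$ by nonzero squares. If $u$ is a root of the old map, then $1$ is a root of the new one.

\begin{lemma}\label{lem:factor}
Suppose that $g_{a,b,c}(1)=0$, and put $m=b+c+c^\sigma$. Then
\[
m\in\fqk\qquad\text{and}\qquad g_{a,b,c}=\Delta(g_{m,c,0}).
\]
\end{lemma}
\begin{proof}
The hypothesis reads $c+b+a+\bar b^{\,\sigma}+\bar c^{\,\sigma^2}=0$, or equivalently
\begin{equation}\label{eq:m}
m+\bar m^\sigma=(c+\bar c)^\sigma-a.
\end{equation}
The right-hand side lies in $\fqk$. Hence $m+\bar m^\sigma=\bar m+m^\sigma$, which says that $t=m-\bar m$ is fixed by $\sigma$. It follows that $\bar t=t$. But $\bar t=-t$ by the definition of $t$, so $t=0$ and $m\in\fqk$.

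Now apply \eqref{eq:monomial} to the three terms of $g_{m,c,0}=c\,\sigma^{k-1}+m\,\sigma^k+\bar c^{\,\sigma}\sigma^{k+1}$:
\begin{align*}
\Delta(g_{m,c,0})={}&c\,\sigma^{k-2}+(m-c-c^\sigma)\,\sigma^{k-1}+(c^\sigma+\bar c^{\,\sigma}-m-m^\sigma)\,\sigma^k\\
&+(m-\bar c-\bar c^{\,\sigma})^\sigma\,\sigma^{k+1}+\bar c^{\,\sigma^2}\sigma^{k+2}.
\end{align*}
By $m=\bar m$ and \eqref{eq:m}, the three middle coefficients are $b$, $a$ and $\bar b^{\,\sigma}$, as required.
\end{proof}

\begin{lemma}\label{lem:invertible}
If $a\in\fqk$ and $b$ is a non-square, then $g_{a,b,0}$ is invertible.
\end{lemma}
\begin{proof}
If not, then by \eqref{eq:scale} we may assume that $g_{a,b,0}(1)=0$, with $b$ still a non-square. Lemma \ref{lem:factor} gives $b=m\in\fqk$, so $b$ is a square, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $g=g_{a,b,c}$ be as in \eqref{eq:goal}. If $g$ is invertible, we are done. Otherwise we may assume by \eqref{eq:scale} that $g(1)=0$, and Lemma \ref{lem:factor} gives $g=\Delta(g_{m,c,0})$ with $m\in\fqk$. If $c$ is a non-square, then $g_{m,c,0}$ is invertible by Lemma \ref{lem:invertible}. If $c=0$, then $g_{m,c,0}=m\sigma^k$ is invertible, because $g\neq0$ forces $m\neq0$. In both cases \eqref{eq:kernel} yields $\dim\ker g\leq2$.
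\end{proof}

\section{Other even distances}\label{sec:general}
This section has two results. The first extends Theorem \ref{th:main}, which is its case $r=2$. The second separates the resulting codes from those of Schmidt.

For $0\leq i\leq k$ and $c\in\fqn$, put $E_i(c)=c\,\sigma^{k-i}+\sigma^{k+i}c$. The corresponding form is $\Tr\bigl(c(x^{\sigma^{k-i}}y+y^{\sigma^{k-i}}x)\bigr)$. For $0\leq r\leq k$, let $\cW_r$ be the space of maps
\begin{equation}\label{eq:W}
g=a\,\sigma^k+\sum_{i=1}^rE_i(c_i),\qquad a\in\fqk,\quad c_1,\dots,c_r\in\fqn.
\end{equation}
Note that $E_0(c)=(c+\bar c)\sigma^k\in\cW_0$ and that $E_k(c)=2c$. The map $g$ determines $a,c_1,\dots,c_r$. For $r\geq1$ we call $c_r$ the \emph{outer coefficient} of $g$ in $\cW_r$.

\begin{theorem}\label{th:general}
Let $1\leq r\leq k$ and $d=n-2r+2$. The forms $\Tr(yg(x))$, where $g\in\cW_r$ has outer coefficient in $\eta\fqk$, constitute a maximum $\fq$-linear $d$-code $\cT^{(r)}_{n,s,\eta}$ in $\sS_n(q)$.
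\end{theorem}
\begin{proof}
The code is an $\fq$-space of size $q^{k+(r-1)n+k}=q^{rn}$, which is the value of \eqref{eq:bound}. We bound the ranks in two steps.

\medskip
\noindent\textbf{Step 1.} \emph{If $r\geq1$ and $g\in\cW_r$ satisfies $g(1)=0$, then $g=\Delta(h)$ for some $h\in\cW_{r-1}$. For $r\geq2$, we can take $h$ to have the same outer coefficient as $g$.}

For $r=1$ this is Lemma \ref{lem:factor} with $c=0$. Let $r\geq2$, and let $c$ be the outer coefficient of $g$. By \eqref{eq:monomial},
\[
\Delta(E_{r-1}(c))=E_r(c)-E_{r-1}(c+c^\sigma)+E_{r-2}(c^\sigma).
\]
Thus $g-\Delta(E_{r-1}(c))$ lies in $\cW_{r-1}$, and it vanishes at $1$. By induction it equals $\Delta(h')$ with $h'\in\cW_{r-2}$. Take $h=h'+E_{r-1}(c)$.

\medskip
\noindent\textbf{Step 2.} \emph{Every nonzero $g\in\cW_r$ has $\dim\ker g\leq2r$. If $r\geq1$ and the outer coefficient of $g$ is a non-square, then $\dim\ker g\leq2r-2$.}

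The first claim is clear for $r=0$, and the second is Lemma \ref{lem:invertible} for $r=1$. For the inductive step, suppose that $g$ has a root $u\neq0$. Since $uE_i(c)u=E_i(cuu^{\sigma^{k-i}})$, replacing $g$ by $ugu$ preserves the hypotheses, so we may assume that $g(1)=0$. Both claims now follow from Step 1, the induction hypothesis for $h$, and \eqref{eq:kernel}.

\medskip
For a nonzero codeword, either $g\in\cW_{r-1}$ or the outer coefficient of $g$ is a non-square. In each case Step 2 gives $\dim\ker g\leq2r-2=n-d$.
\end{proof}

We claim no novelty for $r=1$. That case, and with it Lemma \ref{lem:invertible}, corresponds to commutative semifields of Budaghyan and Helleseth \cite{BH}.

Two additive codes are \emph{equivalent} if, in terms of Gram matrices, one is carried onto the other by a map $C\mapsto\lambda P^TC^\rho P$ with $\lambda\in\fq^*$, $P\in\mathrm{GL}(n,q)$ and $\rho\in\mathrm{Aut}(\fq)$. The case $r=2$ of the next result is \cite[Theorem 4.1]{TZ}, and the argument below is the one given there.

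\begin{proposition}\label{prop:ineq}
Let $1\leq r<k$, $d=n-2r+2$ and $\gcd(t,n)=1$. Then $\cT^{(r)}_{n,s,\eta}$ is not equivalent to $\cS_{n,d,t}$.
\end{proposition}
\begin{proof}
An equivalence from $\cS_{n,d,t}$ to $\cT^{(r)}_{n,s,\eta}$ sends each form $B$ to $\lambda B(\phi(x),\phi(y))^\rho$, where $\phi$ is a fixed $\rho^{-1}$-semilinear bijection of $\fqn$. Extend $\rho$ to $\fqn$ and put $f(x)=\phi(x)^\rho$. This map is $\fq$-linear and invertible, say $f=\sum_{j=0}^{n-1}e_j\sigma^j$.

Since $\cS_{n,d,t}$ contains all the forms $\Tr(cxy)$, the code $\cT^{(r)}_{n,s,\eta}$ contains $\Tr(cf(x)f(y))$ for every $c\in\fqn$. Write this form as $\Tr(yg(x))$. The coefficient of $\sigma^0$ in $g$ is $\sum_j(ce_j^2)^{\sigma^{-j}}$, and it must vanish because $r<k$. As this holds for every $c$, all the $e_j$ are zero, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclu}
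Theorem \ref{th:main} answers the question raised in \cite[Section 5]{TZ}. The equivalence results of \cite[Section 4]{TZ} are stated for all $k\geq3$, and the codes to which they refer are now known to be maximum throughout that range.

We leave two questions open. The first is to decide when two of the codes $\cT^{(r)}_{n,s,\eta}$ are equivalent for $r\geq3$. The second is whether there is a similar construction for even $q$, where non-squares are not available.

\end{document}
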